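\documentclass[a4paper]{article}

\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{cmll}
\usepackage{cite}
\usepackage{hyperref}

\newcommand{\caus}[1]{\mathrm{Caus}\left[#1\right]}
\newcommand{\CPs}{\mathrm{CP}^*}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\eff}{\operatorname{eff}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\game}{\mathfrak{G}}
\newcommand{\bell}{\mathfrak{B}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\Con}{\mathsf{Con}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle#1|}
\newcommand{\norm}[1]{\lVert#1\rVert}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
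\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\title{No complete logic for quantum causal inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Whether a wiring of higher-order processes is free of causal paradoxes can be decided by a logic that ignores the sizes of the systems and whether they are classical or quantum. We ask which correlations such a consistent quantum process can produce when no causal order is assumed, and prove that this is undecidable already for two laboratories. Approximating the optimal winning probability of a game over bipartite process matrices, to within a fixed constant, is as hard as the halting problem. Hence no hierarchy of semidefinite programs, and no other effective proof system, converges to the Tsirelson bounds of all causal inequalities. The main ingredient is a family of causal inequalities whose extremal behaviour, in any dimension, forces the input state of one laboratory to be a trace on its measurements. This exhibits every set of synchronous quantum Bell correlations as a linear image of a face of the process matrix correlations, which are therefore neither closed nor semialgebraic. With three laboratories, we show that reproducing the Lugano correlation forces two of them into an ordinary Bell experiment, so undecidability survives the restriction to purifiable processes. We finish by showing that Tsirelson bounds are computable when each laboratory has two settings and two outcomes.
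\end{abstract}

\section{Introduction}\label{sec:intro}

\textit{Device-independent causal reasoning} draws conclusions about the causal relations between laboratories from their statistics alone. Each laboratory receives a system, applies an instrument selected by a setting, records an outcome, and sends a system out. Everything outside the laboratories is a single higher-order process $W$, so two laboratories observe
\begin{equation}\label{eq:born}
p(a,b|x,y) = W(\cM_{a|x}, \cN_{b|y}).
\end{equation}
If we ask only that $W$ yields probabilities for all local quantum operations, we obtain the \textit{process matrices} of Oreshkov, Costa and Brukner \cite{OCB12}. These can violate \textit{causal inequalities}, the linear bounds obeyed by every mixture of definite orders. By analogy with Bell inequalities, the supremum of such an expression over all process matrices and instruments, in all finite dimensions, is called its \textit{Tsirelson bound}. Finding these bounds, or equivalently describing the closure of the set of correlations \eqref{eq:born}, is a long-standing problem in the study of indefinite causal order \cite{Brukner15,Branciard16,LC25}.

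The qualitative side of this subject is well understood. Process matrices are the states of one type in the category $\caus{\CPs}$ of higher-order quantum processes \cite{KU19}. Simmons and Kissinger \cite{SK24} gave a complete logic for the consistent ways of wiring such types together. It is decidable, and it gives the same answers for classical and quantum theory and for all non-degenerate choices of local systems. It is natural to hope for a quantitative counterpart: a calculus, again uniform in the dimension, that derives the true bounds on what a well-typed process can do.

Writing $\mathbf{L}_A, \mathbf{L}_B$ for the types of local channels, there are three basic types for $W$ to have:
\begin{equation}\label{eq:three_types}
(\mathbf{L}_A \parr \mathbf{L}_B)^* \subseteq (\mathbf{L}_A < \mathbf{L}_B)^* \subseteq (\mathbf{L}_A \otimes \mathbf{L}_B)^*.
\end{equation}
The first only distributes a joint state. It gives the quantum Bell correlations, whose bounds are uncomputable because $\mathrm{MIP}^* = \mathrm{RE}$ \cite{JNVWY20}. In the second, Alice acts before Bob. She can forward her setting and outcome, so the Bell constraints disappear and the correlations form a polytope. The third type consists of the process matrices. It is the affine closure of the two definite orders \cite{SK24} and reproduces every non-signalling box, so Bell-type hardness appears to have no way in.

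The first main result of this paper is that it enters nonetheless. Tsirelson bounds for two laboratories cannot be approximated by any algorithm (Theorem \ref{thrm:undecidable}), so the hoped-for calculus does not exist. The reason is that signalling in one direction competes with signalling in the other. We find an exact trade-off between the two, and show that a process on its boundary has no room left to pass on anything else. What Alice receives from Bob must then have the form of one half of a synchronous Bell experiment (Theorem \ref{thrm:rigidity}). The same analysis shows that process matrix correlations are neither closed nor semialgebraic in small fixed scenarios (Theorem \ref{thrm:geometry}).

The second main result concerns the objection that general process matrices may be unphysical. With three laboratories, we show that the statistics of the classical Lugano process force two of the parties to behave as if they shared a state and could not communicate (Theorem \ref{thrm:lugano}). Undecidability therefore holds for every class of processes that contains the Lugano process together with shared entanglement, and in particular for the purifiable ones.

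\subsection{Related Work}

Lower bounds on Tsirelson bounds come from numerical searches in fixed dimension \cite{Branciard16,BS26}. Brukner \cite{Brukner15} bounded the inequality of \cite{OCB12} for a restricted class of operations, and Kunjwal and Oreshkov \cite{KO23} showed that some correlations cannot be produced by any process matrix. The strongest general result that we know of, and the closest to ours, is due to Liu and Chiribella \cite{LC25}. They compute the exact bound by a semidefinite program when each laboratory has only one setting whose outcome matters, and derive from this an upper bound for arbitrary inequalities. They raise the possibility that it is the first level of a hierarch like that of Navascu\'es, Pironio and Ac\'in \cite{NPA08}. Our results show that no such hierarchy converges to the process matrix value in general, even if one of the two laboratories has a single informative setting. See \cite{Review26} for a survey of the field.

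For Bell correlations, non-closure is due to Slofstra \cite{Slofstra19} and, in the synchronous form that we use, to Dykema, Paulsen and Prakash \cite{DPP19}. Uncomputability is due to Ji, Natarajan, Vidick, Wright and Yuen \cite{JNVWY20}, and undecidability in a fixed scenario to Fu, Miller and Slofstra \cite{FMS21}. We use these theorems as they stand. Our contribution is to recover their setting inside one where the parties may communicate.

Several of our tools come from the same literature. These are the link between synchronous correlations and traces \cite{PSSTW16}, games built from constraint systems \cite{CM14}, and the replacement of a pair of questions by one joint question \cite{JNVWY20}. Passing from ensembles with a common average to a Bell experiment goes back to the theory of steering \cite{HJW93}, and Wright and Farkas \cite{WF23} used it to transfer undecidability to contextuality. There the equality of averages is part of the scenario, whereas we must derive it from causal consistency. For deterministic classical processes, it is known that signalling in one direction excludes the other once the remaining parties are fixed \cite{BCRWZ19}. Corollary \ref{cor:one_way} is a robust quantum version of this fact.

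\section{Processes and Correlations}\label{sec:background}

This section fixes notation and states the hardness result that we import. Hilbert spaces are finite-dimensional unless we say otherwise. We write $\norm{\cdot}$, $\norm{\cdot}_1$ and $\norm{\cdot}_2$ for the operator, trace and Hilbert-Schmidt norms.

\subsection{Process Matrices}

Laboratory $k$ has an input space $I_k$ and an output space $O_k$. A linear map $\cM$ from operators on $I_k$ to operators on $O_k$ has Choi matrix $\mathrm{Ch}(\cM) = \sum_{i,i'} |i\rangle\langle i'| \otimes \cM(|i\rangle\langle i'|)$. Its \textit{effect} $\eff(\cM)$ is the operator defined by $\Tr \cM(\rho) = \Tr(\eff(\cM)\rho)$. A \textit{channel} is a completely positive map with effect $\one$, and an \textit{instrument} is a finite family of completely positive maps summing to a channel.

\begin{definition}\cite{OCB12}
A \textit{process matrix} is a positive semidefinite operator $W$ on $\bigotimes_k I_k \otimes O_k$ such that
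\[
W(\cM_1, \ldots, \cM_n) := \Tr\Big[ W \bigotimes_k \mathrm{Ch}(\cM_k) \Big]
\]
equals $1$ whenever all the $\cM_k$ are channels.
\end{definition}

These are the states of $\left(\bigotimes_k (\mathbf{I}_k^1 \multimap \mathbf{O}_k^1)\right)^*$ in $\caus{\CPs}$, but no category theory is needed below. Inserting a channel in one laboratory leaves a process matrix on the others.

\begin{definition}
A \textit{scenario} gives each laboratory a finite set of settings, each with a finite non-empty set of outcomes. A \textit{realisation} is a process matrix together with an instrument for each setting, and it produces a correlation as in Equation \ref{eq:born}. We write $\cP$ for the set of correlations of all realisations and $\overline{\cP}$ for its closure. A \textit{game} $\game$ is a scenario with a rational distribution over tuples of settings and a rational payoff in $[0,1]$ for each tuple of settings and outcomes. Its \textit{Tsirelson bound} $\omega(\game)$ is the supremum of the expected payoff over $\cP$.
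\end{definition}

A bipartite correlation is \textit{causal} if it is a mixture of one in which Bob does not signal to Alice and one in which Alice does not signal to Bob. We will use the following standard dilation (compare \cite{LC25}).

\begin{lemma}\label{lemma:projective}
Every correlation in $\cP$ has a realisation in which all elements of the instruments have projections as their effects.
\end{lemma}

\subsection{Bell Correlations}

We write $C_q$ for the set of correlations $\langle\psi| F_{a|x} \otimes G_{b|y} |\psi\rangle$ given by finite-dimensional states and POVMs, and $C_{qa}$ for its closure. The \textit{synchronous} set $C_q^s(n,k)$ consists of the arrays $\tau(P_{a|x}P_{b|y})$, where $P_{\cdot|1}, \ldots, P_{\cdot|n}$ are $k$-outcome projective measurements in a finite-dimensional C*-algebra with a tracial state $\tau$ \cite{PSSTW16}. A \textit{nonlocal game} $\bell$ has a rational distribution $\pi$ over pairs of questions $(x,y)$ and a rule accepting or rejecting answers $(a,b)$. Its value $\omega^*(\bell)$ is the supremum of the acceptance probability over $C_q$.

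\begin{theorem}\label{thrm:mip}\cite{JNVWY20}
There is an algorithm sending each Turing machine $M$ to a nonlocal game $\bell_M$ with the following properties.
\begin{enumerate}
\item If $M$ halts, there are projective measurements $(F_{a|x})_a$ and $(G_{b|y})_b$ on a single non-zero finite-dimensional space such that, whenever $\pi(x,y) > 0$, the operators $F_{a|x}$ and $G_{b|y}$ commute, and their product is zero if $(a,b)$ is rejected. In particular, $\bell_M$ is won with certainty by some element of $C_q$.
\item If $M$ does not halt, $\omega^*(\bell_M) \leq 1/2$.
\end{enumerate}
\end{theorem}

The measurements in the first item are those of the perfect projective, consistent and commuting strategy of \cite{JNVWY20}, restricted to the support of its reduced state. Such strategies are also supplied by the proof in \cite{BCV25}.

\section{Constraints on Two-Way Signalling}\label{sec:signalling}

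An experiment tests a process only on the few instruments that the parties use. To reach a Bell experiment, we need to control the whole state entering a laboratory, including its values on products of measurement operators that nobody measures. We will get this control from inner products in which one side is tested and the other is arbitrary.

\subsection{Amplitudes and Input States}

For linear maps $K, K' : I \to O \otimes H$ with a common ancilla $H$, let
\[
[K,K'](\rho) := \Tr_H(K' \rho K^\dagger), \qquad \text{so that} \qquad \eff[K,K'] = K^\dagger K'.
\]
Every completely positive map has the form $[K,K]$, and it is a channel when $K$ is an isometry. We also write $\cD_F(\rho) := \Tr(F\rho)\proj{0}$. This is linear in $F$, has effect $F$, and is completely positive when $F \geq 0$.

\begin{lemma}\label{lemma:amplitudes}
Let $W$ be a process matrix.
\begin{enumerate}
\item There are vectors $\ket{K_1, \ldots, K_n}$, linear in each argument, with norm at most $\prod_k \norm{K_k}$ and
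\[
\langle K_1, \ldots, K_n | K_1', \ldots, K_n' \rangle = W([K_1,K_1'], \ldots, [K_n,K_n']).
\]
\item Suppose there are two laboratories, and $\cN$ is a linear map for Bob whose effect is a multiple of $\one$ (possibly zero). There is a unique operator $\rho_A(\cN)$ with $W(\cM,\cN) = \Tr(\rho_A(\cN)\eff(\cM))$ for all linear maps $\cM$. It is a density operator when $\cN$ is a channel. The same holds with the parties exchanged, defining $\rho_B(\cM)$.
\end{enumerate}
\end{lemma}

We call $\rho_A(\cN)$ Alice's \textit{input state} when Bob applies the channel $\cN$. It does not depend on what Alice does.

\subsection{Excluded Outcomes}

Suppose that Alice has some channel which makes a certain outcome of Bob impossible. On seeing that outcome, Bob has learnt something certain about her choice, so we expect that he can no longer influence her. The next lemma confirms this in trace norm, with no dependence on the dimension.

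\begin{lemma}\label{lemma:excluded}
Let $\cM$ be a channel for Alice and $0 \leq E \leq \one$ an operator on $I_B$ with $\Tr(\rho_B(\cM)E) \leq \delta$. Let $\cZ = [L_1,L_1'] - [L_2,L_2']$ have zero effect, where all four maps are contractions. If $L_i^\dagger L_i \leq E$ for both $i$, or if $L_i'^\dagger L_i' \leq E$ for both $i$, then $\norm{\rho_A(\cZ)}_1 \leq 2\sqrt{\delta}$.
\end{lemma}

If each of Bob's outcomes is excluded by some channel of Alice, his instrument cannot influence her at all.

\begin{corollary}\label{cor:one_way}
Let $\cM_0, \cM_1$ be channels for Alice and $(\cN_0, \cN_1)$ an instrument for Bob with $W(\cM_i, \cN_{1-i}) \leq \delta$ for $i = 0, 1$. Then
\[
\norm{\rho_A(\cN_0 + \cN_1) - \rho_A(\cD_\one)}_1 \leq 4\sqrt{\delta}.
\]
\end{corollary}

If only one outcome is excluded, Bob can still signal. However, all the input states that he can give Alice must then dominate one common quadratic expression.

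\begin{lemma}\label{lemma:common_bound}
Let $\cM_{\mathrm{on}}, \cM_{\mathrm{off}}$ be channels for Alice and $0 \leq E \leq \one$ an operator on $I_B$. Put $q = \Tr(\rho_B(\cM_{\mathrm{on}})E)$ and $\delta = \Tr(\rho_B(\cM_{\mathrm{off}})E)$. There is an operator $G$ on $I_A$ with $\Tr G = q$ such that, for every channel $\cN$ of Bob and every operator $X$ on $I_A$,
\begin{equation}\label{eq:common_bound}
\Tr(\rho_A(\cN) X^\dagger X) - 2\re\Tr(GX) + q \geq -4\sqrt{\delta}\,\norm{X}^2.
\end{equation}
\end{lemma}

The important point is that $G$ does not depend on $\cN$. If $\delta = 0$ and a Hermitian $X$ attains equality, then $X$ is a minimiser, and so $\rho_A(\cN)X = G$. An observed equality thus determines an entire input state in terms of $G$.

\section{Undecidability for Two Laboratories}\label{sec:two}

\subsection{The Flag Inequalities}

Our inequalities are built from Boolean constraint systems.

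\begin{definition}
A \textit{constraint system} has finite sets $\Var$ of variables and $\Con$ of constraints. Each $c \in \Con$ has a non-empty scope $\Var_c \subseteq \Var$ and a non-empty set $\Omega_c \subseteq \{\pm 1\}^{\Var_c}$ of satisfying assignments, and the scopes cover $\Var$. We also fix a rational distribution $\mu$ with full support on the pairs $(c,j)$ with $j \in \Var_c$.

A \textit{balanced solution} is a unital C*-algebra, of any dimension, with a faithful tracial state $\tau$ and projective measurements $(P_{o|c})_{o \in \Omega_c}$, such that for each variable $j$ the involution $R_j := \sum_o o_j P_{o|c}$ is the same for all $c$ containing $j$, and $\tau(R_j) = 0$.
\end{definition}

\begin{definition}
In the \textit{flag scenario} of a constraint system, Alice has settings $\mathrm{on}$ and $\mathrm{off}$, each with a single outcome, and a setting for each $c \in \Con$, with outcomes $\Omega_c$. Bob has a setting $\mathrm{read}$, with outcomes $\mathrm{flag}$ and $\mathrm{none}$, and a setting $(j,s)$ with a single outcome for each $j \in \Var$ and $s = \pm 1$. For a correlation $p$, let
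\begin{align*}
q &:= p(\mathrm{flag} \mid \mathrm{on}, \mathrm{read}), &
\delta &:= p(\mathrm{flag} \mid \mathrm{off}, \mathrm{read}), &
\beta &:= \E \sum_{o} s\, o_j\, p(o \mid c, (j,s)),
\end{align*}
where $\E$ averages over $(c,j) \sim \mu$ and an independent uniform sign $s$.
\end{definition}

Alice is trying to raise a flag in Bob's laboratory without false alarms. Bob is trying to make variable $j$ take the value $s$ in Alice's assignment. If Bob does not signal to Alice then $\beta = 0$, and if Alice does not signal to Bob then $q = \delta$. So causal correlations obey the \textit{flag inequality}
\begin{equation}\label{eq:flag}
q + \beta - \lambda\delta \leq 1 \qquad (\lambda \geq 1).
\end{equation}
Any balanced solution in finite dimension yields a violation.

\begin{proposition}\label{prop:construction}
For each finite-dimensional balanced solution, there is $p \in \cP$ with $\delta = 0$, $q = 3/4$, $\beta = 1/2$ and, for all $o, c, j, s$,
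\begin{equation}\label{eq:tracial}
p(o \mid c, (j,s)) = \tau\big(P_{o|c}(\one + sR_j/2)\big).
\end{equation}
\end{proposition}

In this construction Bob is classical. His flag is raised with probability $3/4$ times the entanglement fidelity of Alice's operation. If it is not raised, his output $(j,s)$ selects her input state.

\begin{example}
Take one variable and one constraint that allows both values, with $R$ the Pauli $Z$ operator on a qubit. Bob gives Alice one of the states $\mathrm{diag}(3/4,1/4)$ and $\mathrm{diag}(1/4,3/4)$. These overlap with weight $1/2$, so a causal process could offer the flag only half of the time. The process of Proposition \ref{prop:construction} offers it with probability $3/4$, because
\[
\begin{pmatrix} 3/4 & 0 \\ 0 & 1/4 \end{pmatrix} - \frac{3}{16}\begin{pmatrix} 1 & 1 \\ 1 & 1 \end{pmatrix} \geq 0,
\]
and likewise with the diagonal entries exchanged.
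\end{example}

\subsection{Rigidity}

Nothing in the flag scenario stops a process from delivering $(j,s)$ to Alice in the clear, which would make the constraint system irrelevant. The central result of this section is that a process doing as well as Proposition \ref{prop:construction} cannot do anything of the kind.

\begin{theorem}\label{thrm:rigidity}
Consider a realisation of the flag scenario in which Alice's instruments have projections $P_{o|c}$ as effects. Let $R_{c,j} = \sum_o o_j P_{o|c}$, and let $\rho_{j,s}$ be Alice's input state under Bob's setting $(j,s)$. Then
\[
\varepsilon := \tfrac{5}{4} - q - \beta + 16\sqrt{\delta} \geq 0.
\]
If $\varepsilon \leq 1/4$, there is a density operator $\sigma$ on $I_A$ with
\begin{equation}\label{eq:rigidity}
\E \norm{\rho_{j,s} - \sigma(\one + sR_{c,j}/2)}_1 \leq 5\sqrt{\varepsilon}.
\end{equation}
\end{theorem}

The proof applies Lemma \ref{lemma:common_bound} to $X = \one - sR_{c,j}/2$. Averaging over $s$ removes the unknown operator $G$ and leaves only observed quantities.

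To see what the conclusion says, take $\varepsilon = 0$. Then $\rho_{j,+} - \rho_{j,-} = \sigma R_{c,j}$. The left side is Hermitian, so $\sigma$ commutes with all of Alice's observables and defines a trace on the algebra they generate. The left side also does not mention $c$, so different constraints agree on their shared variables.

\begin{corollary}\label{cor:face}
On $\overline{\cP}$, the condition $\delta = 0$ implies $q + \beta \leq 5/4$. If $p \in \overline{\cP}$ has $\delta = 0$ and $q + \beta = 5/4$, then Equation \ref{eq:tracial} holds for some balanced solution. If moreover $p \in \cP$, the solution can be taken finite-dimensional.
\end{corollary}

\subsection{Tsirelson Bounds are Uncomputable}

The constants in Theorem \ref{thrm:rigidity} depend neither on the dimension nor on the constraint system. We can therefore fix one large value of $\lambda$ in Equation \ref{eq:flag} and encode any of the games of Theorem \ref{thrm:mip}.

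\begin{theorem}\label{thrm:undecidable}
There are rational constants $v$ and $\gamma > 0$, and an algorithm sending each Turing machine $M$ to a game $\game_M$ for two laboratories, such that
\begin{align*}
M \text{ halts} &\implies \omega(\game_M) \geq v, \\
M \text{ does not halt} &\implies \omega(\game_M) \leq v - \gamma.
\end{align*}
One may take $\gamma = 2^{-59}$.
\end{theorem}

Lower bounds on $\omega$ can always be certified by exhibiting a realisation. It is the upper bounds that escape every proof system.

\begin{corollary}\label{cor:no_logic}
The following hold for games with two laboratories.
\begin{enumerate}
\item Distinguishing $\omega(\game) \geq v$ from $\omega(\game) \leq v - \gamma$ is $\mathrm{RE}$-complete.
\item For any recursively enumerable set of true statements of the form $\omega(\game) \leq u$, there is a game with $\omega(\game) \leq v - \gamma$ for which the set contains no bound $u < v$.
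\item No computable function of $\game$ bounds the local dimensions needed to come within $\gamma/2$ of $\omega(\game)$.
\end{enumerate}
\end{corollary}

\subsection{The Shape of the Correlation Set}

The conditions $\delta = 0$ and $q + \beta = 5/4$ cut out a face of $\cP$. With a suitable constraint system, a whole synchronous Bell correlation can be read off from each point of that face.

\begin{theorem}\label{thrm:geometry}
For all $n$ and $k$, there is a scenario with $n+2$ settings for Alice and $2nk+3$ for Bob in which a linear map sends a face of $\cP$ onto $C_q^s(n,k)$. For $(n,k) = (5,2)$ the set $\cP$ is not closed. For $(n,k) = (4,2)$ neither $\cP$ nor $\overline{\cP}$ is semialgebraic.
\end{theorem}

In particular, even in one small fixed scenario, no single semidefinite program describes the correlations and no fixed dimension produces them all.

\section{Bell Experiments from Three Laboratories}\label{sec:three}

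One proposed criterion for a process to be physical is that it be \textit{purifiable}, meaning that it arises from a unitary process with a global past and future \cite{AFNB17}. Purifiable bipartite processes produce only causal correlations \cite{BLO21,YQSM21}, so this criterion excludes the processes of Proposition \ref{prop:construction}. It does not remove the undecidability.

The \textit{Lugano process} \cite{BW16} is the classical process in which Alice, Bob and Charlie output bits $s_A, s_B, s_C$ and receive
\begin{equation}\label{eq:lugano}
i_A = \neg s_B \wedge s_C, \qquad i_B = \neg s_C \wedge s_A, \qquad i_C = \neg s_A \wedge s_B.
\end{equation}
It is purifiable \cite{AFNB17}, and it remains so if Alice and Bob also receive a shared state.

\begin{definition}
Take a Bell scenario with questions $x, y$ and answers $a, b$, where $b$ takes at most $k$ values. In the associated \textit{Lugano scenario}, the three settings are $(s_A,x)$, $(s_B,y)$ and $s_C$, and the outcomes are $(i_A,a)$, $(i_B,b)$ and $i_C$. The \textit{error} of a correlation $p$ is the largest probability, over all settings, that Equation \ref{eq:lugano} fails. Its \textit{Bell part} $p^0(a,b|x,y)$ is the marginal on $a, b$ when $s_A = s_B = s_C = 0$.
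\end{definition}

\begin{theorem}\label{thrm:lugano}
If $p \in \cP$ has error at most $\delta \leq 1$, there is $p' \in C_q$ such that, for all $x, y$,
\[
\sum_{a,b} |p^0(a,b|x,y) - p'(a,b|x,y)| \leq (4k+7)\,\delta^{1/4}.
\]
Conversely, every element of $C_q$ is the Bell part of a correlation with error $0$, realised by the Lugano process and a shared state.
\end{theorem}

When $s_C = 0$, Alice signals perfectly to Bob, so he cannot influence her. It remains to stop her from telling him $x$. When $s_C = 1$ she cannot, since Bob then signals perfectly to her. But when $s_A = 0$ Bob signals perfectly to Charlie, so Bob's input state cannot depend on $s_C$. It is therefore independent of $x$ in both cases. In this way the absence of a causal order enforces the separation that a Bell experiment usually takes from spacetime.

\begin{corollary}\label{cor:purifiable}
Let $\mathcal{W}$ be any class of tripartite process matrices that contains the Lugano process together with every state shared by Alice and Bob. Define $\omega_{\mathcal{W}}$ and $\cP_{\mathcal{W}}$ using only processes in $\mathcal{W}$.
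\begin{enumerate}
\item From a Turing machine $M$ one can compute a game $\game$ and a rational $\gamma_M > 0$ such that $\omega_{\mathcal{W}}(\game) = 1$ if $M$ halts, and $\omega_{\mathcal{W}}(\game) \leq 1 - \gamma_M$ otherwise.
\item There is a fixed scenario in which it is undecidable whether a given correlation with real algebraic entries lies in $\overline{\cP_{\mathcal{W}}}$.
\end{enumerate}
\end{corollary}

\section{Discussion}\label{sec:discussion}

\subsection{Binary Scenarios}

Our results do not make the most studied inequalities hopeless. For the game Guess Your Neighbour's Input, the published bounds that we know of are approximately $0.6218 \leq \omega \leq 0.7592$ \cite{Branciard16,LC25}. This game has two settings and two outcomes per laboratory, and in that case one can use Jordan's lemma much as in Bell scenarios \cite{Masanes06}.

For $N \geq 1$, let $\ket{\theta} = \cos\theta\ket{0} + \sin\theta\ket{1}$ and define projections on $\mathbb{C}^{N+1} \otimes \mathbb{C}^2$ by
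\[
P_{0|0} = \one \otimes \proj{0}, \qquad
P_{0|1} = \sum_{m=0}^{N} \proj{m} \otimes \proj{\tfrac{m\pi}{2N}}, \qquad
P_{1|x} = \one - P_{0|x}.
\]
Let $\omega_N(\game)$ be the optimal payoff when every laboratory uses the instruments $\rho \mapsto P_{a|x}\rho P_{a|x} \otimes \proj{x,a}$. Only $W$ varies, so this is a semidefinite program.

\begin{proposition}\label{prop:binary}
For a game with $n$ laboratories, each having two settings and two outcomes, $\omega_N(\game) \leq \omega(\game) \leq \omega_N(\game) + 2n/N$. In particular, $\omega(\game)$ is computable.
\end{proposition}

\subsection{Consistency and Positivity}

For two classical laboratories, process matrices give exactly the polytope of causal correlations \cite{OCB12,Branciard16}. Classical and quantum theory thus share one logic of causal consistency \cite{SK24}, while their correlations range from a polytope to an uncomputable set. The logic depends only on the affine constraints defining a type. Our arguments use those constraints in one place, the second part of Lemma \ref{lemma:amplitudes}, and the difference comes from intersecting them with the positive semidefinite cone.

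\section{Conclusion}\label{sec:conclusion}

Dropping the assumption of a causal order does not simplify quantum correlations. A process that signals as strongly as possible in both directions is rigid enough to contain a Bell experiment (Theorems \ref{thrm:rigidity} and \ref{thrm:lugano}). As a result, Tsirelson bounds for causal inequalities are uncomputable for two laboratories (Theorem \ref{thrm:undecidable}), and for three even under the purification postulate (Corollary \ref{cor:purifiable}).

Some questions remain open:
\begin{itemize}
\item We have shown that the size of the largest violation cannot be computed. We do not know whether it is decidable if a given causal inequality is violated at all.
\item Our theorems concern finite-dimensional processes and their limits. A hierarchy of semidefinite programs might still converge to a larger set, defined by laboratories whose inputs are general operator algebras. Corollary \ref{cor:face} suggests that arbitrary traces should appear there.
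\item Proposition \ref{prop:binary} leaves open the exact value of Guess Your Neighbour's Input, and the size of the smallest scenario in which $\cP$ is not closed.
\end{itemize}

\appendix

\section{Proofs from Sections \ref{sec:background} and \ref{sec:signalling}}

\begin{lemma}[Restatement of Lemma \ref{lemma:projective}]
Every correlation in $\cP$ has a realisation whose effects are projections.
\end{lemma}

\begin{proof}
Consider one laboratory. For a large enough ancilla $H$, there are isometries $V_x : I \to O \otimes H$ and projective measurements $(\Pi_{a|x})_a$ on $H$ with $\cM_{a|x} = [\Pi_{a|x}V_x, \Pi_{a|x}V_x]$. Enlarge $H$ so that $\dim(O \otimes H) = m \dim I$ for an integer $m$. Extend $\psi \otimes \ket{0} \mapsto V_x\psi$ to a unitary $I \otimes \mathbb{C}^m \to O \otimes H$ and use it in place of $V_x$. The new effects are projections, and the process $W \otimes \proj{0}$ gives the same correlation. Repeat for each laboratory.
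\end{proof}

\begin{lemma}[Restatement of Lemma \ref{lemma:amplitudes}]
The values of $W$ on the maps $[K,K']$ are inner products of multilinear vectors of norm at most $\prod_k \norm{K_k}$. For two laboratories, $W(\cM,\cN) = \Tr(\rho_A(\cN)\eff(\cM))$ whenever $\eff(\cN)$ is a multiple of $\one$, and $\rho_A(\cN)$ is a density operator when $\cN$ is a channel.
\end{lemma}

\begin{proof}
Let $\ket{K}\!\rangle = \sum_i \ket{i} \otimes K\ket{i}$, so that $\mathrm{Ch}[K,K'] = \Tr_H \ket{K'}\!\rangle\langle\!\langle K|$. The vectors
\[
\ket{K_1, \ldots, K_n} := (W^{1/2} \otimes \one) \bigotimes_k \ket{K_k}\!\rangle,
\]
where $\one$ acts on the ancillas, have the required inner products. If each $K_k$ is a contraction, then each $[K_k,K_k]$ can be completed to a channel by adding a completely positive map. Since $W$ is non-negative on completely positive maps, the squared norm is at most $1$. The general bound follows by scaling.

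If $\cZ$ has zero effect and a Hermitian Choi matrix, then adding a small real multiple of $\cZ$ to the completely depolarising channel gives a channel. Splitting Choi matrices into Hermitian and anti-Hermitian parts, every map with effect $\lambda\one$ is therefore a complex linear combination of channels, with coefficients summing to $\lambda$. So $W(\cM,\cN) = \lambda\lambda'$ whenever the effects are $\lambda\one$ and $\lambda'\one$.

In particular, if $\eff(\cN)$ is a multiple of $\one$ then $W(\cdot,\cN)$ vanishes on the kernel of $\eff$. It factors uniquely through $\eff$, which is surjective, and this defines $\rho_A(\cN)$. If $\cN$ is a channel, then $\Tr(\rho_A(\cN)F) = W(\cD_F,\cN)$ is non-negative for $F \geq 0$ and equals $1$ for $F = \one$.
\end{proof}

\begin{lemma}[Restatement of Lemma \ref{lemma:excluded}]
Suppose $\Tr(\rho_B(\cM)E) \leq \delta$ and $\cZ = [L_1,L_1'] - [L_2,L_2']$ has zero effect, with all four maps contractions. If both $L_i^\dagger L_i \leq E$, or both $L_i'^\dagger L_i' \leq E$, then $\norm{\rho_A(\cZ)}_1 \leq 2\sqrt{\delta}$.
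\end{lemma}

\begin{proof}
Write $\cM = [U,U]$ with $U$ an isometry, and let $\norm{Y} \leq 1$. The map $[U,UY]$ has effect $Y$, so
\[
\Tr(\rho_A(\cZ)Y) = W([U,UY],\cZ) = \langle U, L_1 | UY, L_1' \rangle - \langle U, L_2 | UY, L_2' \rangle.
\]
In the first case, $\norm{\ket{U,L_i}}^2 = \Tr(\rho_B(\cM)L_i^\dagger L_i) \leq \delta$ and $\norm{\ket{UY,L_i'}} \leq 1$. The Cauchy-Schwarz inequality gives the claim. In the second case, argue in the same way with $[UY^\dagger,U]$, which also has effect $Y$.
\end{proof}

\begin{corollary}[Restatement of Corollary \ref{cor:one_way}]
If $W(\cM_i,\cN_{1-i}) \leq \delta$ for $i = 0,1$, then $\norm{\rho_A(\cN_0 + \cN_1) - \rho_A(\cD_\one)}_1 \leq 4\sqrt{\delta}$.
\end{corollary}

\begin{proof}
Let $E_i = \eff(\cN_i)$. Both $\cN_i$ and $\cD_{E_i}$ have the form $[L,L]$ with $L^\dagger L = E_i$. Lemma \ref{lemma:excluded}, applied with $\cM_{1-i}$ and $E_i$, gives $\norm{\rho_A(\cN_i - \cD_{E_i})}_1 \leq 2\sqrt{\delta}$. Sum over $i$ and use $\cD_{E_0} + \cD_{E_1} = \cD_\one$.
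\end{proof}

\begin{lemma}[Restatement of Lemma \ref{lemma:common_bound}]
There is an operator $G$ with $\Tr G = q$ for which Equation \ref{eq:common_bound} holds for all channels $\cN$ and operators $X$.
\end{lemma}

\begin{proof}
Write $\cM_{\mathrm{on}} = [U,U]$ and define $G$ by $\Tr(GX) := W([U,UX],\cD_E)$. Then $\Tr G = W(\cM_{\mathrm{on}},\cD_E) = q$. Expanding the non-negative quantity $W([UX-U,UX-U],\cD_E)$ gives
\begin{equation}\label{eq:square}
W([UX,UX],\cD_E) \geq 2\re\Tr(GX) - q.
\end{equation}

Now write $\cN = [V,V]$, and put $S = \sqrt{\one - E}$ and $T = \one - S$. These operators commute and are positive, and $T + ST = E$. Hence
\[
\cN = [VS,VS] + \cD_E + \cZ_1 + \cZ_2, \qquad
\cZ_1 := [VT,V] - \cD_T, \quad \cZ_2 := [VS,VT] - \cD_{ST}.
\]
Both $\cZ_1$ and $\cZ_2$ have zero effect. We have $T^2 \leq T \leq E$ and $ST \leq E$. So Lemma \ref{lemma:excluded} applies with $\cM_{\mathrm{off}}$, in its first case to $\cZ_1$ and in its second case to $\cZ_2$, giving $\norm{\rho_A(\cZ_i)}_1 \leq 2\sqrt{\delta}$. Since $[UX,UX]$ and $[VS,VS]$ are completely positive,
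\[
\Tr(\rho_A(\cN)X^\dagger X) = W([UX,UX],\cN) \geq W([UX,UX],\cD_E) - 4\sqrt{\delta}\,\norm{X}^2.
\]
Combining this with Equation \ref{eq:square} finishes the proof.
\end{proof}

\section{Proofs from Section \ref{sec:two}}

\begin{proposition}[Restatement of Proposition \ref{prop:construction}]
Each finite-dimensional balanced solution gives $p \in \cP$ satisfying Equation \ref{eq:tracial}, with $\delta = 0$, $q = 3/4$ and $\beta = 1/2$.
\end{proposition}

\begin{proof}
Represent the algebra faithfully on a space $H$, with $\tau = \Tr(\sigma\,\cdot)$ for a density operator $\sigma$ commuting with the algebra. For a label $\ell = (j,s)$, let $D_\ell = \one + sR_j/2$ and $\rho_\ell = \sigma D_\ell$. As $\tau(R_j) = 0$, each $\rho_\ell$ is a density operator, and $D_\ell^{-1} = \frac43(\one - sR_j/2)$ has $\tau(D_\ell^{-1}) = 4/3$.

Take $I_A = H$ and $O_A = H \oplus \mathbb{C}\ket{\bot}$, with inclusion $\iota : H \to O_A$. Let $\mathcal{F}$ be the linear functional on Alice's maps with
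\[
\mathcal{F}([K,K]) = \tfrac34 |\Tr(\sigma \iota^\dagger K)|^2 \qquad \text{for } K : I_A \to O_A.
\]
It is represented by a positive matrix of rank one. With $Y = \iota^\dagger K$, the Cauchy-Schwarz inequality gives
\[
|\Tr(\sigma Y)|^2 \leq \norm{Y\sigma^{1/2}D_\ell^{1/2}}_2^2\, \norm{D_\ell^{-1/2}\sigma^{1/2}}_2^2 = \tfrac43 \Tr(\rho_\ell Y^\dagger Y) \leq \tfrac43 \Tr(\rho_\ell K^\dagger K).
\]
So the functional $\mathcal{F}_\ell(\cM) := \Tr(\rho_\ell \eff(\cM)) - \mathcal{F}(\cM)$ is also represented by a positive matrix.

Let $I_B$ have basis $\ket{\mathrm{flag}}, \ket{\mathrm{none}}$, and let $O_B$ have the labels as its basis. Writing $\cN(\ell|i) = \langle \ell | \cN(\proj{i}) | \ell \rangle$, define
\[
W(\cM,\cN) := \sum_\ell \Big( \mathcal{F}(\cM)\,\cN(\ell|\mathrm{flag}) + \mathcal{F}_\ell(\cM)\,\cN(\ell|\mathrm{none}) \Big).
\]
The matrix $W$ is a sum of tensor products of positive matrices. On a pair of channels it takes the value $\mathcal{F}(\cM) + (1 - \mathcal{F}(\cM)) = 1$, so it is a process matrix.

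On setting $\mathrm{on}$, Alice applies $[\iota,\iota]$, for which $\mathcal{F} = 3/4$. On $\mathrm{off}$ she discards her input, and on $c$ she measures $(P_{o|c})_o$. In both of these cases she outputs $\ket{\bot}$, so $\mathcal{F} = 0$. On setting $\mathrm{read}$, Bob measures his input and outputs a fixed label. On setting $\ell$ he discards his input and outputs $\ell$. This gives $q = 3/4$, $\delta = 0$ and Equation \ref{eq:tracial}, from which $\beta = \E\, s\,\tau(R_j + s\one/2) = 1/2$.
\end{proof}

\begin{theorem}[Restatement of Theorem \ref{thrm:rigidity}]
We have $\varepsilon \geq 0$. If $\varepsilon \leq 1/4$, Equation \ref{eq:rigidity} holds for some density operator $\sigma$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{lemma:common_bound} with $E$ the effect of the outcome $\mathrm{flag}$. It says that
\[
Q_{j,s}(X) := \Tr(\rho_{j,s}X^\dagger X) - 2\re\Tr(GX) + q + 16\sqrt{\delta}
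\]
is non-negative whenever $\norm{X} \leq 2$. Let $X_{c,j,s} = \one - sR_{c,j}/2$. Its norm is at most $3/2$, its square is $\frac54\one - sR_{c,j}$, and its average over $s$ is $\one$. Since $\beta = \E\, s\Tr(\rho_{j,s}R_{c,j})$,
\[
\E\, Q_{j,s}(X_{c,j,s}) = \tfrac54 - \beta - 2q + q + 16\sqrt{\delta} = \varepsilon.
\]
In particular $\varepsilon \geq 0$.

Fix $(c,j,s)$ and drop the indices. For $0 < \eta \leq 1/2$ and $\norm{Y} \leq 1$,
\[
0 \leq Q(X + \eta Y) \leq Q(X) + 2\eta\re\Tr\big((\rho X - G)Y\big) + \eta^2.
\]
Choosing $Y$ to minimise the middle term gives $\norm{\rho X - G}_1 \leq Q(X)/(2\eta) + \eta/2$. Now average, and take $\eta = \sqrt{\varepsilon}$, or let $\eta \to 0$ if $\varepsilon = 0$. This gives
\[
\E \norm{\rho_{j,s}X_{c,j,s} - G}_1 \leq \sqrt{\varepsilon}.
\]
The inverse $X_{c,j,s}^{-1} = \frac43(\one + sR_{c,j}/2)$ has norm at most $2$. Multiplying by it on the right,
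\begin{equation}\label{eq:almost}
\E \norm{\rho_{j,s} - \tfrac43 G(\one + sR_{c,j}/2)}_1 \leq 2\sqrt{\varepsilon}.
\end{equation}
Let $\sigma = \E\,\rho_{j,s}$, which is a density operator. Moving the average in Equation \ref{eq:almost} inside the norm gives $\norm{\sigma - \frac43 G}_1 \leq 2\sqrt{\varepsilon}$. Replacing $\frac43 G$ by $\sigma$ in Equation \ref{eq:almost} therefore costs at most a further $3\sqrt{\varepsilon}$.
\end{proof}

We record a consequence for the next two proofs. Let
\[
\Delta_j = \rho_{j,+} - \rho_{j,-}, \qquad d_{c,j} = \norm{\Delta_j - \sigma R_{c,j}}_1.
\]
Equation \ref{eq:rigidity} gives $\E\, d_{c,j} \leq 10\sqrt{\varepsilon}$. As $\Delta_j$ is Hermitian, traceless and independent of $c$,
\begin{equation}\label{eq:commutators}
\begin{gathered}
\norm{\sigma R_{c,j} - R_{c,j}\sigma}_1 \leq 2d_{c,j}, \qquad |\Tr(\sigma R_{c,j})| \leq d_{c,j}, \\
\Tr\big(\sigma(R_{c,j} - R_{c',j})^2\big) \leq 2\norm{\sigma(R_{c,j} - R_{c',j})}_1 \leq 2(d_{c,j} + d_{c',j}).
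\end{gathered}
\end{equation}

\begin{corollary}[Restatement of Corollary \ref{cor:face}]
On $\overline{\cP}$, $\delta = 0$ implies $q + \beta \leq 5/4$. In the case of equality, Equation \ref{eq:tracial} holds for a balanced solution, which can be taken finite-dimensional if $p \in \cP$.
\end{corollary}

\begin{proof}
The first claim follows from Lemma \ref{lemma:projective}, the bound $\varepsilon \geq 0$, and continuity. For the second, choose projective realisations whose correlations tend to $p$. Then $\varepsilon \to 0$. Since $\mu$ has full support, each term of Equation \ref{eq:rigidity} tends to $0$, and so does each $d_{c,j}$.

Let $\mathcal{A}$ be the universal unital C*-algebra generated by projective measurements $(P_{o|c})_o$, one for each $c$. It is generated by the $R_{c,j}$, because $P_{o|c} = \prod_{j \in \Var_c} (\one + o_jR_{c,j})/2$. Each realisation gives a representation of $\mathcal{A}$, and its $\sigma$ gives a state on $\mathcal{A}$. Let $\tau$ be a weak* cluster point of these states.

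By Equation \ref{eq:commutators}, $\tau(R_{c,j}Y) = \tau(YR_{c,j})$ for all $Y \in \mathcal{A}$, so $\tau$ is a trace. Also $\tau(R_{c,j}) = 0$ and $\tau((R_{c,j} - R_{c',j})^2) = 0$. The quotient of $\mathcal{A}$ by the ideal $\{Y : \tau(Y^\dagger Y) = 0\}$ is therefore a balanced solution. In each realisation $p(o \mid c,(j,s)) = \Tr(\rho_{j,s}P_{o|c})$, and taking limits gives Equation \ref{eq:tracial}. If $p \in \cP$, use a constant sequence. Then $\tau$ factors through a finite-dimensional representation, so the quotient is finite-dimensional.
\end{proof}

We use the following two facts below. For positive operators, $\norm{\sqrt{\rho} - \sqrt{\rho'}}_2^2 \leq \norm{\rho - \rho'}_1$ \cite{PS70}. Also, a density operator $\sigma$ defines a bipartite pure state $\psi = \sqrt{\sigma}$ in Hilbert-Schmidt space, on whose two tensor factors operators act by left and right multiplication. So for POVMs $F$ and $G$, the numbers $\langle \psi, F_{a|x}\,\psi\, G_{b|y} \rangle$ form an element of $C_q$.

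\begin{theorem}[Restatement of Theorem \ref{thrm:undecidable}]
One can compute from $M$ a bipartite game with $\omega(\game_M) \geq v$ if $M$ halts, and $\omega(\game_M) \leq v - \gamma$ otherwise.
\end{theorem}

\begin{proof}
\textbf{The game.} Take $\bell_M$ from Theorem \ref{thrm:mip}. We may assume that the two players' question sets are disjoint, that every question is asked with positive probability, and that answers lie in $\mathbb{F}_2^m$ for some $m$. If some pair of questions in the support of $\pi$ has no accepted answers, then $M$ does not halt, and we output a game with payoff $0$.

Otherwise, form a constraint system with a variable $(z,f)$ for each question $z$ of either player and each $f \in \mathbb{F}_2^m$. There is a constraint $c = (x,y)$ for each pair in the support of $\pi$, with scope all $(x,f)$ and $(y,f)$. It has one satisfying assignment for each accepted pair $(a,b)$ and sign $r$, namely
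\[
(x,f) \mapsto r(-1)^{f \cdot a}, \qquad (y,f) \mapsto r(-1)^{f \cdot b}.
\]
Distinct triples $(a,b,r)$ give distinct assignments. To sample from $\mu$, draw $(x,y) \sim \pi$, then one of $x, y$ uniformly, then $f$ uniformly.

Let $\lambda = 2^{32}$. The game $\game_M$ is played in the flag scenario, and runs one of three tests with probabilities in the ratio $1 : \lambda : 2$.
\begin{itemize}
\item The settings are $(\mathrm{on},\mathrm{read})$, and the parties win on outcome $\mathrm{flag}$.
\item The settings are $(\mathrm{off},\mathrm{read})$, and they win on outcome $\mathrm{none}$.
\item The settings are $(c,(j,s))$, with $(c,j) \sim \mu$ and $s$ uniform, and they win if $o_j = s$.
\end{itemize}
The winning probability is $(\mathcal{I} + \lambda + 1)/(\lambda + 3)$, where $\mathcal{I} = q + \beta - \lambda\delta$. Let $v$ be its value at $\mathcal{I} = 5/4$.

\textbf{If $M$ halts.} Take the measurements from Theorem \ref{thrm:mip}, adjoin a qubit with basis $\ket{r}$ for $r = \pm 1$, and set
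\[
P_{a,b,r|(x,y)} = F_{a|x}G_{b|y} \otimes \proj{r}.
\]
This is a projective measurement on the satisfying assignments. The involution for $(x,f)$ is $\sum_a (-1)^{f \cdot a}F_{a|x} \otimes Z$, where $Z = \sum_r r\proj{r}$. It is traceless and independent of $y$, and similarly for $(y,f)$. With the normalised matrix trace we have a balanced solution, so Proposition \ref{prop:construction} gives $\omega(\game_M) \geq v$.

\textbf{If $M$ does not halt.} Suppose that some realisation has $\mathcal{I} > 5/4 - 64/\lambda$. By Lemma \ref{lemma:projective} we may take it to be projective. As $16\sqrt{\delta} - \lambda\delta \leq 64/\lambda$, we have
\[
\varepsilon = \tfrac54 - \mathcal{I} + 16\sqrt{\delta} - \lambda\delta < 128/\lambda = 2^{-25}.
\]
Let $\sigma$ be given by Theorem \ref{thrm:rigidity} and put $\psi = \sqrt{\sigma}$. We will use $\psi$ to win $\bell_M$ with probability greater than $1/2$.

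Let $R = R_{c,j}$ and $R' = R_{c',j}$ for two constraints containing $j$. Since $R\psi R = \sqrt{R\sigma R}$, Equation \ref{eq:commutators} gives
\[
\norm{R\psi - \psi R}_2^2 \leq \norm{R\sigma R - \sigma}_1 \leq 2d_{c,j}, \qquad
\norm{\psi R - \psi R'}_2^2 \leq 2(d_{c,j} + d_{c',j}).
\]
Hence $\norm{R\psi - \psi R'}_2^2 \leq 8d_{c,j} + 4d_{c',j}$.

Suppose $c$ and $c'$ share the question $x$. Measure $P_{\cdot|c}$ on the left of $\psi$ and $P_{\cdot|c'}$ on the right, obtaining $(a,b,r)$ and $(a',b',r')$. Let $u(c,c')$ be the probability that $a \neq a'$. For $j = (x,f)$, the number $\langle R\psi, \psi R' \rangle$ is the expected value of $rr'(-1)^{f \cdot (a+a')}$. Its average over $f$ is at most $1 - u(c,c')$. So
\[
u(c,c') \leq \tfrac12 \E_f \norm{R\psi - \psi R'}_2^2 \leq \E_f \big(4d_{c,(x,f)} + 2d_{c',(x,f)}\big).
\]
For constraints sharing $y$, the probability $w(c,c')$ that $b \neq b'$ obeys the analogous bound. Let $\bar u$ be the mean of $u(c,c')$ when $c \sim \pi$ and $c'$ is an independent sample conditioned on the same $x$. Define $\bar w$ likewise using $y$. Then
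\[
\bar u + \bar w \leq 12\, \E\, d_{c,j} \leq 120\sqrt{\varepsilon}.
\]

Let $(A^c_a)_a$ and $(B^c_b)_b$ be the marginals of $P_{\cdot|c}$. The strategy for $\bell_M$ is as follows. Given $x$, the first player samples $c_1$ from $\pi$ conditioned on $x$ and measures $A^{c_1}$ on the left. Given $y$, the second samples $c_2$ conditioned on $y$ and measures $B^{c_2}$ on the right.

For the analysis, let $c = (x,y)$ and let $c_3$ be a further independent sample conditioned on $x$. We have $\sum_a \norm{A^c_a\psi - \psi A^{c_3}_a}_2^2 = 2u(c,c_3)$, and likewise for $c_1$. Therefore
\[
\Big(\sum_{a,b} \norm{(A^{c_1}_a - A^c_a)\psi B^{c_2}_b}_2^2\Big)^{1/2}
= \Big(\sum_a \norm{(A^{c_1}_a - A^c_a)\psi}_2^2\Big)^{1/2}
\leq \sqrt{2u(c_1,c_3)} + \sqrt{2u(c,c_3)}.
\]
If the first player measured $A^c$ instead of $A^{c_1}$, the players would lose with probability at most $w(c,c_2)$, because $P_{\cdot|c}$ only returns accepted pairs. The losing probability is the sum of $\norm{A^{c_1}_a \psi B^{c_2}_b}_2^2$ over rejected $(a,b)$. By the triangle inequality it is at most
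\[
\Big(\sqrt{w(c,c_2)} + \sqrt{2u(c_1,c_3)} + \sqrt{2u(c,c_3)}\Big)^2
\leq 3w(c,c_2) + 6u(c_1,c_3) + 6u(c,c_3).
\]
Its mean is at most $3\bar w + 12\bar u \leq 1440\sqrt{\varepsilon} < 1/2$, contradicting Theorem \ref{thrm:mip}.

So every realisation has $\mathcal{I} \leq 5/4 - 2^{-26}$, and $\omega(\game_M) \leq v - 2^{-26}/(\lambda+3) \leq v - 2^{-59}$.
\end{proof}

\begin{corollary}[Restatement of Corollary \ref{cor:no_logic}]
The gap problem is $\mathrm{RE}$-complete, no recursively enumerable set of true upper bounds resolves it, and there is no computable dimension bound.
\end{corollary}

\begin{proof}
Let $\omega^{(d)}(\game)$ be the optimum over realisations with local dimensions at most $d$. Comparisons between $\omega^{(d)}(\game)$ and rationals are statements in the first-order theory of the reals, and so are decidable. Searching over $d$ shows that the condition $\omega(\game) > v - \gamma$ is recursively enumerable. With Theorem \ref{thrm:undecidable}, this proves the first claim. If the second failed, searching for a bound $\omega(\game_M) \leq u < v$ would enumerate the non-halting machines. If the third failed for a function $d$, testing whether $\omega^{(d(\game_M))}(\game_M) > v - \gamma$ would decide whether $M$ halts.
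\end{proof}

\begin{theorem}[Restatement of Theorem \ref{thrm:geometry}]
Each $C_q^s(n,k)$ is a linear image of a face of $\cP$ in a flag scenario. For $(n,k) = (5,2)$, $\cP$ is not closed. For $(n,k) = (4,2)$, neither $\cP$ nor $\overline{\cP}$ is semialgebraic.
\end{theorem}

\begin{proof}
Take variables $0$ and $(x,b)$, for $1 \leq x \leq n$ and $1 \leq b \leq k$, with $\mu$ uniform. Constraint $x$ has scope $0$ and all $(x,b)$. It has one satisfying assignment for each $1 \leq a \leq k$ and sign $r$, sending $0$ and every $(x,b)$ with $b \neq a$ to $r$, and $(x,a)$ to $-r$. The flag scenario has the stated numbers of settings. Define
\[
\Lambda(p)(a,b|x,y) := \sum_{r,s} \left(\tfrac14 - \tfrac{rs}{2}\right) p\big((a,r) \mid x, ((y,b),s)\big).
\]

In a balanced solution, put $P_{a|x} = \sum_r P_{a,r|x}$. Then $\sum_r rP_{a,r|x} = P_{a|x}R_0$ and $R_{(y,b)} = R_0(\one - 2P_{b|y})$. If Equation \ref{eq:tracial} holds, then
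\[
\Lambda(p)(a,b|x,y) = \tfrac12\tau(P_{a|x}) - \tfrac12\tau\big(P_{a|x}R_0R_{(y,b)}\big) = \tau(P_{a|x}P_{b|y}).
\]
Conversely, take any finite-dimensional projective measurements $P_{a|x}$ with a trace, which we may assume faithful after passing to a quotient. Then $P_{a|x} \otimes \proj{r}$, with $r$ uniform, is a balanced solution. By Proposition \ref{prop:construction} and Corollary \ref{cor:face}, $\Lambda$ sends the face $\{p \in \cP : \delta = 0,\ q + \beta = 5/4\}$ onto $C_q^s(n,k)$.

If $\cP$ were closed, this face would be compact, and so would its image. But $C_q^s(5,2)$ is not closed \cite{DPP19}.

For $(n,k) = (4,2)$, let $\Sigma$ be the set of real $\alpha$ for which some $p$ in $\cP$ (respectively $\overline{\cP}$) has $\delta = 0$, $q + \beta = 5/4$ and
\[
\sum_{x,y} \Lambda(p)(1,1|x,y) - 2\alpha\sum_x \Lambda(p)(1,1|x,x) + \alpha^2 = 0.
\]
By Corollary \ref{cor:face}, the left side is $\tau\big((\sum_x P_{1|x} - \alpha\one)^2\big)$ for a faithful trace. So every $\alpha \in \Sigma$ has the property that four projections on some Hilbert space, of any dimension, sum to $\alpha\one$. Every $\alpha$ for which this is possible in finite dimension lies in $\Sigma$. By \cite{KRS02}, only countably many $\alpha$ have this property, and infinitely many of them have it in finite dimension. Thus $\Sigma$ is countably infinite, and so is not semialgebraic. By the Tarski-Seidenberg theorem, neither is $\cP$ (respectively $\overline{\cP}$).
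\end{proof}

\section{Proofs from Section \ref{sec:three}}

\begin{theorem}[Restatement of Theorem \ref{thrm:lugano}]
If $p \in \cP$ has error at most $\delta \leq 1$, its Bell part is within $(4k+7)\delta^{1/4}$ of one element of $C_q$ in $\ell_1$ distance, for every pair of questions. Every element of $C_q$ arises with error $0$.
\end{theorem}

\begin{proof}
For the converse, each party reads their bit $i$ from the Lugano process and outputs their bit $s$. Alice and Bob also measure the shared state according to $x$ and $y$.

Now fix a realisation with error at most $\delta$. The \textit{channel} of a setting is the sum of its instrument. Let $\rho_x^t$ be Bob's input state when Alice applies the channel of $(0,x)$ and Charlie applies the channel of $t$. Let $\rho$ be Bob's input state when Alice applies $\cD_\one$ and Charlie applies the channel of $1$.

\textbf{Step 1: Bob's input state barely depends on $x$.} Insert Alice's channel $(0,x)$. Then Equation \ref{eq:lugano} reads $i_C = s_B$. So, for any fixed $y$, each of Charlie's two instruments distinguishes Bob's channels $(0,y)$ and $(1,y)$ with error at most $\delta$. By Corollary \ref{cor:one_way}, both $\rho_x^0$ and $\rho_x^1$ are within $4\sqrt{\delta}$ of the state that Bob receives when Charlie applies $\cD_\one$.

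Next, insert Charlie's channel $1$ instead. Then $i_A = \neg s_B$, so Alice's instrument $(0,x)$, coarse-grained to $i_A$, distinguishes the same two channels of Bob. Corollary \ref{cor:one_way} gives $\norm{\rho_x^1 - \rho}_1 \leq 4\sqrt{\delta}$. In total,
\begin{equation}\label{eq:independent}
\norm{\rho_x^0 - \rho}_1 \leq 12\sqrt{\delta}.
\end{equation}

\textbf{Step 2: Bob's output can be discarded.} Insert Charlie's channel $0$, leaving a bipartite process $W_0$. Let $(\cM_{a|x})_a$ be Alice's instrument $(0,x)$ summed over $i_A$. Let $(\cN_{i,b|y})_{i,b}$ be Bob's instrument $(0,y)$, with effects $E_{i,b|y}$, and put $F_{b|y} = \sum_i E_{i,b|y}$. Define positive operators $\sigma_{a|x}$ on $I_B$ by
\[
\Tr(\sigma_{a|x}Y) := W_0(\cM_{a|x},\cD_Y), \qquad \text{so that} \qquad \sum_a \sigma_{a|x} = \rho_x^0.
\]
Here Equation \ref{eq:lugano} reads $i_B = s_A$, so the outcome $(i,b)$ has probability at most $\delta$ under Alice's channel $(1-i,x)$. Lemma \ref{lemma:excluded} shows that $\cZ_{i,b} := \cN_{i,b|y} - \cD_{E_{i,b|y}}$ has $\norm{\rho_A(\cZ_{i,b})}_1 \leq 2\sqrt{\delta}$. As the effects of the $\cM_{a|x}$ form a POVM,
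\begin{equation}\label{eq:assemblage}
\sum_{a,b} \big| p^0(a,b|x,y) - \Tr(\sigma_{a|x}F_{b|y}) \big|
\leq \sum_{i,b} \sum_a \big| \Tr\big(\rho_A(\cZ_{i,b})\eff(\cM_{a|x})\big) \big|
\leq 4k\sqrt{\delta}.
\end{equation}

\textbf{Step 3: steering.} Let $\psi_x = \sqrt{\rho_x^0}$ and $\psi = \sqrt{\rho}$. There are POVMs $(G_{a|x})_a$ with $\sigma_{a|x} = \psi_x G_{a|x}\psi_x$. So $\Tr(\sigma_{a|x}F_{b|y}) = \langle \psi_x, F_{b|y}\psi_x G_{a|x} \rangle$. Define
\[
p'(a,b|x,y) := \langle \psi, F_{b|y}\psi G_{a|x} \rangle,
\]
which lies in $C_q$. These two distributions come from the same measurement on the unit vectors $\psi_x$ and $\psi$. Their $\ell_1$ distance is therefore at most $2\norm{\psi_x - \psi}_2$, which by Equation \ref{eq:independent} is at most $2(12\sqrt{\delta})^{1/2} \leq 7\delta^{1/4}$. Adding Equation \ref{eq:assemblage} gives the result.
\end{proof}

\begin{corollary}[Restatement of Corollary \ref{cor:purifiable}]
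For any class $\mathcal{W}$ containing the Lugano process with shared states, the halting problem reduces to distinguishing $\omega_{\mathcal{W}} = 1$ from $\omega_{\mathcal{W}} \leq 1 - \gamma_M$. Membership in $\overline{\cP_{\mathcal{W}}}$ is undecidable in some fixed scenario.
\end{corollary}

\begin{proof}
Take the Lugano scenario of $\bell_M$, and let $m$ be its number of triples of settings. With probability $1/2$, choose a uniform triple and test Equation \ref{eq:lugano}. Otherwise, set $s_A = s_B = s_C = 0$ and play $\bell_M$. If $M$ halts, the converse part of Theorem \ref{thrm:lugano} wins with certainty.

Suppose that a realisation wins with probability greater than $1 - \eta$, where $2m\eta \leq 1$. Its error is at most $2m\eta$, and its Bell part wins $\bell_M$ with probability at least $1 - 2\eta$. Theorem \ref{thrm:lugano} gives
\[
\omega^*(\bell_M) \geq 1 - 2\eta - (4k+7)(2m\eta)^{1/4}.
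\]
Let $\gamma_M$ be a positive rational value of $\eta$ small enough to make the right side exceed $1/2$. This proves the first claim.

For the second, Fu, Miller and Slofstra \cite{FMS21} give a fixed Bell scenario in which it is undecidable whether a correlation $p'$ with real algebraic entries lies in $C_{qa}$. Let $p$ be the correlation in the associated Lugano scenario that satisfies Equation \ref{eq:lugano} with certainty and has marginal $p'$ for every choice of $s_A, s_B, s_C$. If $p' \in C_{qa}$, the construction in Theorem \ref{thrm:lugano} gives $p \in \overline{\cP_{\mathcal{W}}}$. If $p \in \overline{\cP_{\mathcal{W}}}$, it is a limit of correlations whose errors tend to $0$, and the same theorem gives $p' \in C_{qa}$.
\end{proof}

\section{Proofs from Section \ref{sec:discussion}}

\begin{proposition}[Restatement of Proposition \ref{prop:binary}]
With two settings and two outcomes in each of $n$ laboratories, $\omega_N(\game) \leq \omega(\game) \leq \omega_N(\game) + 2n/N$.
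\end{proposition}

\begin{proof}
The first inequality is immediate. For the second, take a projective realisation and consider one laboratory, with effects $Q_{a|x}$. Its instruments have the form $\cM_{a|x}(\rho) = \Phi_{x,a}(Q_{a|x}\rho Q_{a|x})$ for some channels $\Phi_{x,a}$.

By Jordan's lemma, the input space $I$ is an orthogonal sum of subspaces of dimension at most two, each invariant under $Q_{0|0}$ and $Q_{0|1}$. Each embeds in $\mathbb{C}^2$ so that these projections act as $\proj{0}$ and $\proj{\theta}$, for some $\theta \in [0,\pi/2]$. Round each $\theta$ to the nearest multiple of $\pi/2N$, and record the subspace in a memory $H$. This gives an isometry $T : I \to \mathbb{C}^{N+1} \otimes \mathbb{C}^2 \otimes H$ with
\[
\norm{(P_{a|x} \otimes \one)T - TQ_{a|x}} \leq \pi/4N.
\]

Now surround the standard instrument with two fixed operations. Beforehand, apply $T$. Afterwards, read $(x,a)$ from the output, apply a channel that inverts $T$ on its range, and apply $\Phi_{x,a}$. Surrounding a map in this way is completely positive on Choi matrices and sends channels to channels. Doing it in every laboratory thus defines a new process matrix, whose payoff on the standard instruments is at most $\omega_N(\game)$.

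Let $S_{x,a}$ be isometric dilations, with a common ancilla, of the operation applied afterwards. For setting $x$, the original and the simulated instrument are dilated by the isometries
\[
K = \sum_a S_{x,a}TQ_{a|x} \otimes \ket{a}, \qquad K' = \sum_a S_{x,a}(P_{a|x} \otimes \one)T \otimes \ket{a},
\]
and $\norm{K - K'} \leq \sqrt{2}\,\pi/4N < 2/N$. By Lemma \ref{lemma:amplitudes}, changing one laboratory at a time, the unit vectors $\ket{K_1, \ldots, K_n}$ and $\ket{K_1', \ldots, K_n'}$ are within $2n/N$. The two outcome distributions are obtained by measuring the registers $\ket{a}$ on these vectors. So their total variation distance is at most $2n/N$, and hence so is the difference in payoff.
\end{proof}

\end{document}
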